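\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\providecommand{\keywords}[1]{\noindent\textbf{\textit{Keywords:}} #1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ep}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title{$J$-Trace Identities and Young Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berele proved that, in characteristic zero, the pure $J$-trace identities of $M(n,n)$ follow from those of degree $\binom{n+2}2$, and the mixed ones from those of degree $\frac12n(n+3)$. We give a short proof which uses no representation theory beyond Maschke's theorem and Frobenius reciprocity.
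\end{abstract}
\keywords{$J$-trace identities, Sergeev algebra, Young subgroups, Jucys--Murphy elements}

\section{Introduction}
\subsection{The Algebra $M(n,n)$ and Its $J$-Trace}
Let $F$ be a field of characteristic zero, let $E$ be the infinite dimensional Grassmann algebra over $F$, and let $n\ge1$. In a $\mathbb Z_2$-graded space, \emph{homogeneous} will mean even or odd, and $|a|$ will be the parity of~$a$. Tensor products of superalgebras are graded tensor products.

Let $U=U_0\oplus U_1$ have even basis $v_1,\ldots,v_n$ and odd basis $v_{n+1},\ldots,v_{2n}$, and let $e_{pq}\in\End(U)$ be the matrix units. The superalgebra
$$M(n,n)=E\otimes\End(U)$$
has an $E$-linear supertrace, given by $\str(e_{pq})=(-1)^{|v_p|}\delta_{pq}$, which satisfies $\str(ab)=(-1)^{|a||b|}\str(ba)$. It also contains the odd element $j$, with $j^2=1$, which exchanges $v_p$ and $v_{n+p}$ for each $p\le n$. Berele \cite{B14} calls a supertrace together with such an element a \emph{$J$-trace}.

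\subsection{Free Algebras and Identities}
Let $R$ be the algebra generated by even variables $x_1,x_2,\ldots$ and an odd symbol $J$, with the single relation $J^2=1$. A \emph{word} is a product of these generators. The \emph{pure $J$-trace polynomials} form the supercommutative algebra $\oF$ generated by symbols $\str(u)$, linear in $u\in R$ and of the same parity as $u$, subject to
$$\str(uu')=(-1)^{|u||u'|}\str(u'u),\qquad \str(1)=\str(J)=0.$$
The last relations give the constants their values in $M(n,n)$, like the usual convention $\mathrm{tr}(1)=n$. They are implicit in the identification of multilinear polynomials with the Sergeev algebra in \cite{B14}. The \emph{mixed $J$-trace polynomials} form the algebra $\cF=\oF\otimes R$, with $\str(tu)=t\str(u)$ for $t\in\oF$. \emph{Degree} always means degree in the variables $x_i$.

A polynomial is an \emph{identity} of $M(n,n)$ if it vanishes whenever $J$ is replaced by $j$ and the variables by even elements. The \emph{consequences} of a set of polynomials form the smallest ideal which contains the set and is closed under $\str$ and under substitution of even elements for the variables. For pure identities this ideal is taken in $\oF$, and for mixed ones in $\cF$. By the usual linearization, every identity is a consequence of multilinear identities of the same kind.

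\subsection{Berele's Theorem}
Throughout, we put
$$N=\binom{n+2}2=1+2+\cdots+(n+1).$$
The main theorem of \cite{B14} says that the pure identities of $M(n,n)$ are generated in degree $N$ and the mixed identities in degree $N-1$. It is the analogue of the theorem of Razmyslov \cite{Ra} and Procesi \cite{P} on the trace identities of matrices, with the Sergeev algebra $W_d$ in place of the group algebra $FS_d$.

The difficulty lies in the kernel $K_d$ of the action of $W_d$ on $U^{\otimes d}$. Berele, building on \cite{B13}, uses Sergeev's duality \cite{S85} to describe $K_d$ by strict partitions. He then passes to Schur $Q$-functions by the theorem of Schur and J\'ozefiak, and multiplies them by Stembridge's rule \cite{St}. Two later papers treat the same kernel. Brown and Kujawa \cite{BK} use Howe duality and a quasi-idempotent of degree $N$, due to Sergeev \cite{S99}, to present a category of modules for the queer Lie superalgebra. Nagpal, Sam and Snowden \cite{NSS} classify the tensor ideals of the tower of Sergeev algebras by means of the simple modules and their Pieri rule. All of these arguments rest on the representation theory of $W_d$, and they yield finer information than the theorem requires.

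Our proof needs no classification of simple modules, no duality theorem and no symmetric functions. If $K_d$ is not generated by $K_{d-1}$, some simple module is killed by $K_{d-1}$ but not by $K_d$. An averaging formula for Young subgroups shows that a Jucys--Murphy element kills this module. The same formula then shows that $d=m_1+\cdots+m_{n+1}$ for positive integers with
$$\binom{m_k}2=m_1+\cdots+m_{k-1}.$$
So $m_k=k$ and $d=N$.

In section 2 we translate identities into elements of $W_d$. The plan is that of \cite{P,Ra}, as adapted in \cite{B14}, but we work with the supertrace of $U^{\otimes d}$, which takes care of the signs. In section~3 we give the argument just outlined and deduce the theorem, passing from pure to mixed identities as Procesi does. The tools of section 3 are known. The Jucys--Murphy elements of $W_d$ are due to Nazarov \cite{N} (see also \cite{S99}), the averaging formula comes from the simplest Garnir relation (cf.\ \cite{J}), and our choice of an extremal fixed vector imitates the choice of a highest weight vector. Lemma~\ref{lem:stair} could also be read off from the eigenvalues computed in \cite{N}. What we believe to be new is its direct proof and its use to bound the degrees of the generators.

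\section{Multilinear $J$-Trace Polynomials}
\subsection{The Sergeev Algebra and Tensor Space}
The Sergeev algebra $W_d$ is generated by $FS_d$, which is even, and odd elements $c_1,\ldots,c_d$, with
$$c_i^2=1,\qquad c_ic_k=-c_kc_i\quad(i\ne k),\qquad \sg c_i\sg^{-1}=c_{\sg(i)}.$$
The \emph{monomials} $\sg c_1^{\ep_1}\cdots c_d^{\ep_d}$, with $\ep_i\in\{0,1\}$, are a basis, and $F=W_0\subset W_1\subset\cdots$. The monomials and their negatives form a finite group $G_d$, so $W_d$ is semisimple by Maschke's theorem. The $2d$ elements
\begin{equation}\label{eq:cosets}
c_d^{\ep},\qquad c_i^{\ep}(i,d)c_i^{\ep}=c_i^\ep c_d^\ep(i,d)\qquad(i<d,\ \ep\in\{0,1\})
\end{equation}
represent the cosets $G_{d-1}h$ in $G_d$, because $1$ and the $(i,d)$ do so for $S_{d-1}$ in $S_d$. Hence they are a basis of $W_d$ as a left $W_{d-1}$-module.

Let $A_d=E\otimes\End(U)^{\otimes d}=E\otimes\End(U^{\otimes d})$, with supertrace $\str_d$. For $a\in M(n,n)$ let $a^{(i)}\in A_d$ be its copy in the $i$-th tensor position. The algebra $W_d$ acts on $U^{\otimes d}$, with $c_i$ acting as $j^{(i)}$ and $S_d$ permuting the factors according to the rule of signs, so that $\sg a^{(i)}\sg^{-1}=a^{(\sg(i))}$. We use the same letter for an element of $W_d$ and its image in $A_d$. The kernel $K_d$ of the action is a graded ideal of $W_d$ containing $K_{d-1}$, and $K_0=0$.

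For $b,b'\in A_{d-1}$, $a\in M(n,n)$ and $i<d$ we have
\begin{equation}\label{eq:partial}
\str_d(b\,a^{(d)})=\str_{d-1}(b)\str(a),\qquad \str_d\bigl(b\,(i,d)\,b'\bigr)=\str_{d-1}(bb').
\end{equation}
The first formula is the multiplicativity of the supertrace. In the second, moving $b'$ to the front on both sides reduces us to $b'=1$. That case follows from the first formula, since $(i,d)$ acts as $\sum_{p,q}(-1)^{|v_q|}e_{pq}^{(i)}e_{qp}^{(d)}$.

The supertrace is also nondegenerate: for $b\in A_d$,
\begin{equation}\label{eq:nondeg}
\str_d\bigl(b\,a_1^{(1)}\cdots a_d^{(d)}\bigr)=0\ \text{ for all even $a_i$}\quad\Longrightarrow\quad b=0.
\end{equation}
Indeed, take $a_i=\xi_ie_{p_iq_i}$, where $\xi_i=1$ if the matrix unit is even, and the other $\xi_i$ are distinct generators of $E$ not appearing in $b$. The supertrace is then $\pm\xi_1\cdots\xi_d$ times any prescribed entry of $b$.

\begin{defn}
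Define linear maps $T_d:W_d\to\oF$ by $T_0(1)=1$ and, for $w\in W_{d-1}$ and $f=T_{d-1}(w)$,
\begin{align}
T_d(wc_d^\ep)&=f(x_1,\ldots,x_{d-1})\str(J^\ep x_d),\label{eq:T1}\\
T_d\bigl(wc_i^\ep(i,d)c_i^\ep\bigr)&=f(x_1,\ldots,J^\ep x_dJ^\ep x_i,\ldots,x_{d-1}),\label{eq:T2}
\end{align}
where the substitution is made for $x_i$. These maps preserve parity.
\end{defn}

\begin{lem}\label{lem:T}
The image of $T_d$ is the space of multilinear pure polynomials in $x_1,\ldots,x_d$. For $w\in W_d$ and even $a_1,\ldots,a_d\in M(n,n)$,
\begin{equation}\label{eq:eval}
T_d(w)(a_1,\ldots,a_d)=\str_d\bigl(w\,a_1^{(1)}\cdots a_d^{(d)}\bigr).
\end{equation}
\end{lem}
\begin{proof}
We use induction, the case $d=0$ being clear. Consider a multilinear product of supertraces of words. Up to sign we may reorder the factors and rotate the words. If $x_d$ is the only variable in its factor, that factor is $\pm\str(J^\ep x_d)$, and \eqref{eq:T1} applies. Otherwise we may assume that the factor contains a subword $x_dJ^\ep x_i$. This subword arises from $J^\ep x_i$ by the substitution in \eqref{eq:T2}. In both cases the product is in the image of $T_d$.

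For \eqref{eq:eval}, let $w\in W_{d-1}$ and $\ba=a_1^{(1)}\cdots a_{d-1}^{(d-1)}$. Since $c_d$ commutes with $\ba$ and $a_d^{(d)}$ commutes with $A_{d-1}$, \eqref{eq:partial} gives
\begin{align*}
\str_d\bigl(wc_d^\ep\,\ba\,a_d^{(d)}\bigr)&=\str_{d-1}(w\ba)\str(j^\ep a_d),\\
\str_d\bigl(wc_i^\ep(i,d)c_i^\ep\,\ba\,a_d^{(d)}\bigr)&=\str_d\bigl(wc_i^\ep a_d^{(i)}(i,d)c_i^\ep\,\ba\bigr)\\
&=\str_{d-1}\bigl(w\,(j^\ep a_dj^\ep)^{(i)}\ba\bigr).
\end{align*}
By induction these are the values of \eqref{eq:T1} and \eqref{eq:T2}.
\end{proof}

\begin{cor}\label{cor:ker}
The polynomial $T_d(w)$ is an identity of $M(n,n)$ if and only if $w\in K_d$. A multilinear pure polynomial which is an identity of $M(n,n)$ for every $n$ is zero.
\end{cor}
\begin{proof}
The first claim follows from \eqref{eq:nondeg} and \eqref{eq:eval}. For the second, $K_d=0$ when $n\ge d$, because the monomials then send $v_1\otimes\cdots\otimes v_d$ to distinct basis tensors, up to sign.
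\end{proof}

\subsection{Conjugation as a Substitution}
\begin{lem}\label{lem:conj}
Let $g=\sg c_1^{\ep_1}\cdots c_d^{\ep_d}$ and let $w\in W_d$ be homogeneous. Then
$$T_d(gw)=(-1)^{|g||w|}\,T_d(wg)\bigl(J^{\ep_1}x_{\sg(1)}J^{\ep_1},\ldots,J^{\ep_d}x_{\sg(d)}J^{\ep_d}\bigr).$$
\end{lem}
\begin{proof}
By Corollary~\ref{cor:ker} it is enough to compare values in each $M(n,n)$. If $\ba=a_1^{(1)}\cdots a_d^{(d)}$ with the $a_i$ even, then
$$\str_d(gw\,\ba)=(-1)^{|g||w|}\str_d(wg\cdot g^{-1}\ba g),\qquad g^{-1}\ba g=\prod_i\bigl(j^{\ep_i}a_{\sg(i)}j^{\ep_i}\bigr)^{(i)}.$$
Now apply \eqref{eq:eval}.
\end{proof}

\subsection{Multilinear Consequences}
Let $f(x_1,\ldots,x_e)$ be pure and multilinear. An \emph{elementary consequence of $f$ in degree $d$} is a polynomial
$$t\cdot f(u_1,\ldots,u_e),$$
where the $u_i$ are even words, $t$ is a possibly empty product of supertraces of words, and the variables in the list $t,u_1,\ldots,u_e$ are $x_1,\ldots,x_d$, each appearing once. An elementary consequence of an elementary consequence of $f$ is again one.

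\begin{thm}\label{thm:conseq}
If $w\in W_dK_{d-1}W_d$, then $T_d(w)$ is a linear combination of elementary consequences in degree $d$ of identities $T_{d-1}(k)$, with $k\in K_{d-1}$ homogeneous.
\end{thm}
\begin{proof}
We may take $w=gkg'$ with $g,g'$ monomials and $k\in K_{d-1}$ homogeneous. By Lemma~\ref{lem:conj}, $T_d(w)$ is, up to sign, an elementary consequence of $T_d(kg'g)$. Write $g'g=g''h$ with $g''\in G_{d-1}$ and $h$ in the list \eqref{eq:cosets}. By \eqref{eq:T1} or \eqref{eq:T2}, $T_d(kg''h)$ is an elementary consequence of $T_{d-1}(kg'')$, and $kg''$ is a homogeneous element of $K_{d-1}$.
\end{proof}

\section{Generating the Identities of $M(n,n)$}
\subsection{The Height of a Module}
Modules will be ordinary left modules, with no grading. If $P$ is a partition of the set $\{1,\ldots,d\}$ into nonempty blocks, the Young subgroup $S_P$ consists of the permutations which preserve each block.

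\begin{defn}
The partition $P$ \emph{occurs} in a $W_d$-module $M$ if $S_P$ fixes a nonzero vector of $M$. The \emph{height} of $M\ne0$ is the least number of blocks of a partition occurring in $M$. (The partition into singletons always occurs.)
\end{defn}

\begin{lem}\label{lem:height}
A simple $W_d$-module $M$ is killed by $K_d$ if and only if its height is at most $n$.
\end{lem}
\begin{proof}
Since $W_d$ is semisimple, $K_dM=0$ if and only if $\Hom_{W_d}(U^{\otimes d},M)\ne0$. The module $U^{\otimes d}=\bigoplus_\ep c_1^{\ep_1}\cdots c_d^{\ep_d}\,U_0^{\otimes d}$ is induced from the $FS_d$-module $U_0^{\otimes d}$, so
$$\Hom_{W_d}(U^{\otimes d},M)\cong\Hom_{S_d}(U_0^{\otimes d},M).$$
The group $S_d$ permutes the basis tensors of $U_0^{\otimes d}$, and their stabilizers are exactly the $S_P$ for which $P$ has at most $n$ blocks. So the right side is nonzero if and only if one of these $P$ occurs in $M$.
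\end{proof}

\subsection{Two Counting Lemmas}
For distinct $p,q\le d$ put
$$r_{pq}=(p,q)-c_q(p,q)c_q=(1+c_pc_q)(p,q),\qquad y_q=\sum_{p\ne q}r_{pq}.$$
Thus $y_d$ is the last Jucys--Murphy element of $W_d$. We have
\begin{equation}\label{eq:r}
r_{pq}+r_{qp}=2\,(p,q),\qquad \sg y_q\sg^{-1}=y_{\sg(q)}.
\end{equation}
Also, $r_{pd}$ commutes with $c_i$ for $i\ne p,d$, and $c_pr_{pd}=(c_p+c_d)(p,d)=r_{pd}c_p$. It follows that $y_d$ commutes with $W_{d-1}$.

\begin{lem}\label{lem:move}
Let $M$ be a $W_d$-module and let $v\in M$ be fixed by $S_P$. Let $B$ be a block of $P$, let $q\notin B$, and suppose that the partition $P'$ obtained by moving $q$ into $B$ does not occur in $M$. Then
$$\sum_{p\in B}r_{pq}v=0\qquad\text{and}\qquad\sum_{p\in B}r_{qp}v=-2v.$$
\end{lem}
\begin{proof}
Put $s=\sum_{p\in B}(p,q)$. The stabilizer of $q$ in $S_{P'}$ fixes both $v$ and $c_qv$, and its left cosets in $S_{P'}$ are represented by $1$ and the $(p,q)$ with $p\in B$. So $(1+s)v$ and $(1+s)c_qv$ are fixed by $S_{P'}$, and must be zero. The first sum is therefore $sv-c_qsc_qv=-v+v=0$. By \eqref{eq:r} the two sums add up to $2sv=-2v$.
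\end{proof}

\begin{lem}\label{lem:stair}
If $M$ is a nonzero $W_d$-module of height $h$ and $y_dM=0$, then $d=1+2+\cdots+h$.
\end{lem}
\begin{proof}
By \eqref{eq:r}, every $y_q$ kills $M$. Among the partitions with $h$ blocks which occur in $M$, choose $P=\{B_1,\ldots,B_h\}$ so that the block sizes $m_1\le\cdots\le m_h$ have the largest sum of squares. Let $v\ne0$ be fixed by $S_P$. Moving a point to a later block either lowers the number of blocks or raises the sum of squares, so Lemma~\ref{lem:move} applies to every such move.

Fix $k$ and expand
$$0=\sum_{q\in B_k}y_qv=\sum_{q\in B_k}\sum_{p\ne q}r_{pq}v$$
according to the position of $p$.
\begin{itemize}
\item For each $q$, the terms with $p$ in a later block add up to $0$, by the first formula of Lemma~\ref{lem:move}.
\item For each $p$ in an earlier block, the sum over $q\in B_k$ is $-2v$, by the second formula.
\item Each unordered pair $\{p,q\}\subseteq B_k$ contributes $2v$, by \eqref{eq:r}.
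\end{itemize}
Hence $\binom{m_k}2=m_1+\cdots+m_{k-1}$. Since $\binom m2$ is strictly increasing for $m\ge1$, induction on $k$ gives $m_k=k$.
\end{proof}

\begin{cor}\label{cor:gen}
If $d\ge1$ and $d\ne N$, then $K_d=W_dK_{d-1}W_d$.
\end{cor}
\begin{proof}
Suppose that $K_d$ is larger than $W_dK_{d-1}W_d$. Then some simple summand $M$ of $W_d/W_dK_{d-1}W_d$ is killed by $K_{d-1}$ but not by $K_d$. By Lemma~\ref{lem:height}, $M$ has height greater than $n$.

Let $M'$ be any simple $W_{d-1}$-submodule of $M$. By the same lemma, some $v\ne0$ in $M'$ is fixed by the Young subgroup of a partition $Q$ of $\{1,\ldots,d-1\}$ with at most $n$ blocks. Let $P$ be $Q$ with the block $\{d\}$ added. Then $S_P$ fixes $v$, so $M$ has height exactly $n+1$. Moving $d$ into a block $B$ of $Q$ leaves at most $n$ blocks, so $\sum_{p\in B}r_{pd}v=0$ by Lemma~\ref{lem:move}. Summing over $B$ gives $y_dv=0$. As $y_d$ commutes with $W_{d-1}$, it kills $M'$.

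Since $M$ is the sum of such $M'$, we get $y_dM=0$. Now Lemma~\ref{lem:stair} gives $d=N$.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{thm}[Berele]\label{thm:pure}
Every pure $J$-trace identity of $M(n,n)$ follows from the pure identities of degree $N=\binom{n+2}2$, and this is the least degree of a nonzero pure identity. More precisely, each multilinear pure identity in $x_1,\ldots,x_d$ is a linear combination of elementary consequences in degree $d$ of the identities $T_N(k)$, with $k\in K_N$ homogeneous.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:T} and Corollary~\ref{cor:ker}, the multilinear pure identities in $x_1,\ldots,x_d$ form the space $T_d(K_d)$. Since $K_0=0$, Corollary~\ref{cor:gen} gives $K_d=0$ for $d<N$. The last assertion is trivial for $d=N$, and for $d>N$ it follows by induction from Corollary~\ref{cor:gen} and Theorem~\ref{thm:conseq}. Linearization now gives the first assertion.

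Finally, if $K_N$ were zero, then every $K_d$ would be zero. This is impossible, because $\dim W_d=2^dd!$ exceeds $(2n)^{2d}$ for large $d$. As $T_N$ is injective (apply Corollary~\ref{cor:ker} to $M(N,N)$, for which the kernel is zero), there are nonzero identities of degree $N$.
\end{proof}

To reach the mixed identities we cut open the supertrace containing a given variable.

\begin{lem}\label{lem:cut}
Let $z$ be a variable. The map $g\mapsto\str(gz)$ is a bijection from the mixed polynomials not involving $z$ to the pure polynomials linear in $z$. Moreover, $g$ is an identity of $M(n,n)$ if and only if $\str(gz)$ is.
\end{lem}
\begin{proof}
On words containing $z$ once, the rule $uzu'\mapsto(-1)^{|u||u'|}u'u$ defines a linear map which kills supercommutators. Hence $t\str(uzu')\mapsto(-1)^{|u||u'|}tu'u$ is well defined, and it is the inverse map. The second claim is \eqref{eq:nondeg} with $d=1$.
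\end{proof}

\begin{thm}[Berele]
Every mixed $J$-trace identity of $M(n,n)$ follows from the mixed identities of degree $N-1=\frac12n(n+3)$.
\end{thm}
\begin{proof}
Let $I$ be the ideal of consequences of the identities of degree $N-1$. Let $g(x_1,\ldots,x_d)$ be a multilinear identity and put $z=x_{d+1}$. By Theorem~\ref{thm:pure}, $\str(gz)$ is a linear combination of elementary consequences
$$\phi=t\cdot f(u_1,\ldots,u_N)$$
of homogeneous multilinear pure identities $f$ of degree $N$, and $z$ appears once in each. It is enough to write each $\phi$ as $\str(g'z)$ with $g'\in I$ not involving $z$, for then $g\in I$ by the injectivity in Lemma~\ref{lem:cut}.

By that lemma, for each $i$ we have $f=\str(f_ix_i)$, where $f_i$ is a homogeneous identity of degree $N-1$ in the variables other than $x_i$. So $f_i$ and $f$ lie in $I$. If $z$ appears in $t$, write $t=\pm t'\str(uz)$ and take
$$g'=\pm t'f(u_1,\ldots,u_N)\,u.$$
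If $z$ appears in $u_i$, write $u_i=uzu'$ and take
$$g'=\pm t\,u'f_i(u_1,\ldots,u_{i-1},u_{i+1},\ldots,u_N)\,u.$$
In each case $g'\in I$, and $\phi=\str(g'z)$ for the appropriate sign.
\end{proof}

\end{document}
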